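\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\bf ON THE CONVERGENCE OF DIFFERENTIAL STAR PRODUCTS}

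{\bf ON COADJOINT ORBITS OF SEMISIMPLE GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether a star product on a semisimple coadjoint orbit can be at once invariant, differential and convergent, as the Moyal product is. We prove that on every nonzero semisimple orbit of every semisimple group, no invariant differential star product is polynomial in $h$, and none converges on a disc with growth of finite order. For polynomial products transitivity is the only obstruction: given a reductive subgroup $H$, an $H$-invariant star product which is differential and polynomial exists if and only if $H$ is not transitive on the orbit. The obstruction is computed explicitly for SU(2).
\end{abstract}

\section{Introduction.}

In deformation quantization [BFFLS] the product of two classical observables is replaced by a series
$$f\star g=fg+hB_1(f,g)+h^2B_2(f,g)+\cdots.$$
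The model for the theory is the Moyal product on $\R^{2n}$, which has three properties.

\medskip
\noindent 1. It is {\it differential}. The $B_k$ are bidifferential operators, so the product is local and extends to smooth functions.

\noindent 2. It is {\it convergent}. On polynomials the series is even a finite sum, so $h$ can be given a numerical value.

\noindent 3. It is {\it invariant} under a transitive group of symmetries.
\medskip

After flat space, the basic phase spaces with a transitive symmetry are the coadjoint orbits of semisimple groups. Two kinds of star products on them have been studied, and each has only two of these properties.

The first kind comes from the enveloping algebra. Cahen and Gutt [CG1] and Fioresi and Lled\'o [FL] quantized a regular orbit by fixing the values of the Casimir elements, and all semisimple orbits are covered in [DGS]. These deformations are defined over $\C[h]$, and for SU(2) they agree with geometric quantization [FL]. Locality is lost. This was shown for particular choices of the quantization map in [CG2] and [FLL], and in [CGR2] for products on a neighborhood of the origin of the dual Lie algebra which restrict to all the orbits. These results do not exclude a better choice on a single orbit.

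The second kind goes back to Berezin [Be], and was developed in [CGR1], [Ka] and [AL]. These products are invariant and differential. On polynomials they are rational in $h$, but their poles accumulate at $h=0$. Schmitt [Sc] proved that away from the poles they extend continuously to all holomorphic functions on the complex orbit. For the convergence problem in general see [Wa] and [BS].

\medskip
We show here that these defects cannot be avoided by any construction. On a nonzero semisimple orbit, regular or not, {\it no invariant differential star product is polynomial in $h$, and none converges on a disc with growth of finite order} (Theorem 4.4). The growth condition is weak: it allows structure constants as large as $\exp(|\mu|^N)$ on the representation of highest weight $\mu$, for any $N$. In particular the poles in [Sc] cannot be removed while keeping locality, invariance and continuity. It follows that tori are the only homogeneous symplectic manifolds of compact groups with a product of this type (Corollary 4.5). It also follows, with no hypothesis of invariance, that no star product on the orbit of a compact group can be differential if $B_k$ lowers the degree by $k$ (Corollary 4.7).

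There is a converse. If the symmetry is reduced to any reductive subgroup which is not transitive, then every invariant polynomial star product becomes differential after a change of quantization map defined over $\C[h]$ (Theorem 5.4). So the algebras of [FL] do admit differential star products, in spite of the examples of [FLL], and we determine exactly which reductive symmetries such products can keep (Theorem 5.5). These products are not explicit, and we do not treat orbits which are not semisimple.

\medskip
The obstruction is a parity. We first show that a convergent invariant product is, for small $h$, an algebra of twisted differential operators. At the values of the parameter where geometric quantization applies, these algebras have finite dimensional quotients, and their trace form degenerates. Counting the degeneracies, we find an operator built from the $B_k$ whose traces grow like those of a positive operator of odd order. The heat equation shows that such an operator is not differential. The determinant that we use is a relative of those in [PRV] and [Sh], but we will not need a formula for it.

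\medskip
Section 2 recalls the algebras of twisted differential operators and estimates the determinant of their trace form. Section 3 describes the convergent invariant star products. The obstruction is proven in Section 4 and the converse in Section 5. In Section 6 we work out the sphere.

\section{Semisimple Orbits and Twisted Differential Operators.}

\begin{definition}
Let $M$ be a smooth irreducible complex affine Poisson variety and $R=\C[M]$. A {\it star product} on $M$ is an associative $\C[[h]]$-bilinear product on $R[[h]]$, with unit $1$, given by $f\star g=\sum_{k\ge0} h^kB_k(f,g)$, where
$$B_0(f,g)=fg,\qquad B_1(f,g)-B_1(g,f)=\{f,g\}.$$
It is {\it differential} if the $B_k$ are bidifferential operators, and {\it polynomial} if $f\star g\in R[h]$ for all $f,g\in R$. It is {\it invariant} under a group acting on $M$ if the $B_k$ are equivariant. An {\it equivalence} is an isomorphism of star products of the form $1+hT_1+h^2T_2+\cdots$, with $T_k\in\End(R)$.
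\end{definition}

The factor $i$ often included in the commutator can be absorbed in $h$. We will use two standard facts [HKR], [Ye]. Every Hochschild 2-cocycle of $R$ is the sum of a bivector field and a coboundary. The inclusion of the polydifferential cochains in all Hochschild cochains is a quasi-isomorphism. When a reductive group acts, equivariant versions follow by averaging over a maximal compact subgroup. The average of a cochain is well defined because every element of $R$ lies in a finite dimensional submodule.

\medskip
Let $G$ be a connected complex semisimple group, $\g$ its Lie algebra and $U$ its enveloping algebra. We may assume that $G$ is simply connected. As in [FL], $U_h$ is the $\C[h]$-algebra generated by $\g$ with relations $XY-YX=h[X,Y]$.

We fix a nonzero semisimple element $\lambda\in\g^*$, with stabilizer $L$. Its orbit $C_\lambda=G/L$ is a closed subvariety of $\g^*$, of dimension $2n>0$. Until the end of Section 4 we write $R=\C[C_\lambda]$. We choose a Cartan subalgebra $\mathfrak t$ and positive roots so that $L$ is the Levi factor of a standard parabolic subgroup $P$. We denote by $W$ the Weyl group, by $\rho$ the half sum of the positive roots, and by $\rho_P$ the half sum of those which are not roots of $L$. Let $\z\subset\mathfrak t^*$ be the space of forms vanishing on the coroots of $L$, and $\z_{\rm reg}$ the open set where the stabilizer is exactly $L$. Then $\lambda\in\z_{\rm reg}$.

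Let $K$ be a compact form of $G$ such that $K\cap L$ is a compact form of $L$. The manifold $K/(K\cap L)$ has real dimension $2n$, and $R$ is its algebra of $K$-finite functions. The projection of $R$ onto the constants is the invariant integral, which we write $\int$. The $L^2$ norm is $\|\cdot\|$.

For a dominant weight $\mu$, let $V_\mu$ be the irreducible module, $\mu^*$ the highest weight of its dual, and $R_\mu$ the isotypic component of $R$. We put
$$r_\mu=\dim R_\mu=\dim V_\mu\cdot\dim V_\mu^L.$$
In all estimates $\mu\neq0$, the norm $|\mu|$ comes from the Killing form, and $c,C$ denote positive constants independent of $\mu$, which may change from line to line.

\medskip
Let $Y=G/P$. Consider the differential operators on $G/[P,P]$ which commute with the right action of the torus $P/[P,P]$, and let $\A$ be their Rees algebra for the filtration by order. The following properties are well known. They rest on the vanishing of $H^i(T^*Y,\mathcal O)$ for $i>0$ and on the properness of the moment map $T^*Y\to\g^*$; see [BB] and [So].

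\begin{proposition}
\ \\
{\rm a.} $\A$ is a graded algebra with an action of $G$, free over $\A^G=\C[\z][h]$, and its fiber at $(0,0)$ is $\C[T^*Y]$. There is an equivariant homomorphism $U_h\to\A$ with $Xa-aX=h\,X\!\cdot\! a$ for $X\in\g$, $a\in\A$. It makes $\A$ a finitely generated module over $U_h\otimes\C[\z]$.

\noindent{\rm b.} $\A/h\A=\C[G\times_P[\p,\p]^\perp]$. Over $\z_{\rm reg}$ this is $\C[G/L]\otimes\C[\z_{\rm reg}]$, and the fiber at $(\nu,0)$ is the Poisson algebra $\C[C_\nu]$.

\noindent{\rm c.} The fiber $A_\nu$ of $\A$ at $(\nu,1)$ is the algebra of global sections of a sheaf $\D_\nu$ of twisted differential operators on $Y$. The fiber at $(\nu,h)$, $h\ne0$, is $A_{\nu/h}$.

\noindent{\rm d.} The $\D_\nu$-module of delta functions at the base point is the generalized Verma module $M(\nu)=U\otimes_{U(\p)}\C_\nu$. If $\eta\in\z$ is dominant integral and $\nu=-\eta-2\rho_P$, then $\D_\nu$ acts on the line bundle whose space of sections is $V_\eta^*$.
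\end{proposition}

Part d fixes our normalization of $\nu$. The stalks of $\D_\nu$ are simple domains, so $A_\nu$ is a domain and acts faithfully on $M(\nu)$.

The isotypic component $\A_\mu$ is a graded free $\C[\z][h]$-module of rank $r_\mu$. It has a homogeneous basis of degrees at most $C|\mu|$. Indeed, the algebra of highest weight vectors in $\C[T^*Y]$ is generated by finitely many homogeneous elements with nonzero dominant weights, and a monomial in them of weight $\mu$ has at most $C|\mu|$ factors. For the same reason the elements of $R_\mu$ are restrictions of polynomials of degree at most $C|\mu|$.

\begin{definition}
Let $\tau:\A\to\C[\z][h]$ be the projection onto the invariants, and let $\{e_i\}$, $\{e'_j\}$ be homogeneous bases of $\A_\mu$, $\A_{\mu^*}$. We set
$$D_\mu(\nu,h)=\det\bigl(\tau(e_ie'_j)\bigr).$$
\end{definition}

This is a homogeneous polynomial of degree
\begin{equation}
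d_\mu\le C|\mu|\,r_\mu. \tag{2.1}
\end{equation}
Since $\int fg$ is a perfect pairing between $R_\mu$ and $R_{\mu^*}$, we have $D_\mu(\lambda,0)\ne0$. The next two lemmas locate the zeros of $D_\mu$.

\begin{lemma}
There is a finite set $\LL$ of linear forms on $\z$, independent of $\mu$ and nonzero at $\lambda$, such that
$$D_\mu(\nu,h)={\rm const}\cdot\prod_{j=1}^{d_\mu}\bigl(\ell_j(\nu)-a_jh\bigr),\qquad \ell_j\in\LL,\quad a_j\in\Z,\quad |a_j|\le C|\mu|.$$
\end{lemma}

\begin{proof}
Put $V=V_\mu$, $m=\dim V^L$ and $M=M(\nu)$. The module $V\otimes M$ has a filtration by generalized Verma modules of highest weights $\nu+\gamma$, where $\gamma$ runs over the highest weights of the $L$-constituents of $V$. The weight $\gamma=0$ occurs $m$ times. Suppose that
\begin{equation}
\nu+\gamma+\rho\notin W(\nu+\rho)\qquad\text{for all these }\gamma\ne0. \tag{2.2}
\end{equation}
Then the direct summand of $V\otimes M$ with the generalized infinitesimal character of $M$ is filtered by $m$ copies of $M$. Its vectors of weight $\nu$ are killed by $[\p,\p]$, for reasons of weight, and they generate it. So this summand is $M^{\oplus m}$. Hence $\Hom_\g(V\otimes M,M)$ and $\Hom_\g(M,V\otimes M)$ have dimension $m$, and composition pairs them perfectly.

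Let $\{v_i\}$, $\{v_i^*\}$ be dual bases of $V$, $V^*$. To $a\in\Hom_G(V,A_\nu)$ and $b\in\Hom_G(V^*,A_\nu)$ we attach the $\g$-homomorphisms
$$\tilde a(v\otimes x)=a(v)x,\qquad \tilde b(x)=\sum_i v_i\otimes b(v_i^*)x .$$
The maps $a\mapsto\tilde a$ and $b\mapsto\tilde b$ are injective because $M$ is faithful, so they are bijective by dimension. Moreover $\tilde a\tilde b$ is the scalar $\sum_ia(v_i)b(v_i^*)$, and
$$\tau\bigl(a(v)b(v^*)\bigr)=\frac{\langle v,v^*\rangle}{\dim V}\,\tilde a\tilde b .$$
Therefore (2.2) implies $D_\mu(\nu,1)\ne0$.

If (2.2) fails, then $w\nu-\nu=\gamma+\rho-w\rho$ for some $w\in W$ and some $\gamma\ne0$. This $w$ does not fix $\z$ pointwise. Otherwise it would lie in the Weyl group of $L$, and $w\rho=\gamma+\rho$ would be dominant for $L$, forcing $w=1$ and $\gamma=0$. So for some simple coroot $\alpha^\vee$ the form $\ell(\xi)=\langle w\xi-\xi,\alpha^\vee\rangle$ is not zero on $\z$, and $\ell(\nu)=\langle\gamma+\rho-w\rho,\alpha^\vee\rangle$ is an integer of size at most $C|\mu|$.

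The zeros of $D_\mu(\cdot,1)$ thus lie in finitely many such hyperplanes, and $D_\mu(\cdot,1)$ is a product of their equations. Since $D_\mu(\lambda,0)\neq0$, the polynomial $D_\mu$ is not divisible by $h$, and only forms with $\ell(\lambda)\ne0$ occur.
\end{proof}

\begin{lemma}
For $|\mu|$ large, at least $c|\mu|\,r_\mu$ of the factors in Lemma 2.4 satisfy $|a_j|\ge c|\mu|$.
\end{lemma}

\begin{proof}
Let $s=\dim\z$. The integral weights in $\z$ form a lattice of rank $s$. In the interior of the dominant cone of its real span we choose a closed ball $\Omega$, on which $|\eta|\le1/3$ and no $\ell\in\LL$ vanishes.

Let $\eta$ be a lattice point of $|\mu|\Omega$ and $\nu=-\eta-2\rho_P$. By Proposition 2.2 there is an equivariant unital homomorphism $A_\nu\to\End(V_\eta^*)$. The weights of $\End(V_\eta^*)$ have norm at most $2|\eta|<|\mu|$, so the kernel contains the isotypic component of type $\mu$. The kernel is a proper $G$-stable ideal, so $\tau$ vanishes on it. Hence all the entries $\tau(e_ie'_j)$ vanish at $(\nu,1)$, and at least $r_\mu$ factors of $D_\mu$ vanish there. For each of them
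$$|a_j|=|\ell_j(\eta+2\rho_P)|\ge c|\mu|.$$
There are at least $c|\mu|^s$ such points $\eta$, and a hyperplane contains at most $C|\mu|^{s-1}$ of them. The lemma follows.
\end{proof}

\section{Convergent Invariant Star Products.}

In this section and the next, invariant means $G$-invariant. If $\star$ is invariant and $f,g\in R$, then all the $B_k(f,g)$ lie in one finite sum of isotypic components. So there is no ambiguity in speaking of the convergence of $f\star g$.

\begin{definition}
An invariant star product on $C_\lambda$ is {\it convergent} if there is $\epsilon>0$ such that $f\star g$ converges for $|h|<\epsilon$ and all $f,g\in R$. It is {\it convergent of finite order} if $\epsilon$ can be chosen so that, for some $C$ and $N$,
\begin{equation}
\Bigl|\int f\star g\,\Bigr|\le\exp\bigl(C|\mu|^N\bigr)\|f\|\,\|g\|,\qquad f\in R_\mu,\quad g\in R_{\mu^*},\quad |h|<\epsilon. \tag{3.1}
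\end{equation}
\end{definition}

For instance, suppose that $\star$ is the Taylor series of a family of continuous products on the holomorphic functions on $C_\lambda$, depending holomorphically on $h$ in a disc. By the uniform boundedness principle the family is equicontinuous on a smaller disc. On a compact subset of $C_\lambda$ we have $|f|\le e^{C|\mu|}\|f\|$ for $f\in R_\mu$. So (3.1) holds with $N=1$.

We start from the formal classification. It is known (see [Do], [BBG]), and we include a proof for the form that we need.

\begin{lemma}
Let $\star$ be an invariant star product on $C_\lambda$. There are a series $\lambda(h)\in\lambda+h\z[[h]]$ and an equivariant isomorphism of $\C[[h]]$-algebras
$$\Phi:\A\otimes_{\C[\z][h]}\C[[h]]\longrightarrow\Bigl(\bigoplus_\mu R_\mu[[h]],\ \star\Bigr)$$
which is the identity mod $h$. The tensor product is taken by setting $\nu=\lambda(h)$.
\end{lemma}

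\begin{proof}
We choose, over $\z_{\rm reg}$, an equivariant $\C[\z_{\rm reg}]$-linear section of $\A\to\A/h\A$ preserving 1. It gives a family of invariant star products on $G/L$ whose terms $B_k^\nu$ are regular in $\nu$, with $B_0^\nu$ constant. The bracket is the inverse $\pi_\nu$ of the Kirillov form $\omega_\nu$, and $\omega_\nu$ is linear in $\nu$. We have to show that $\star$ is equivariantly equivalent to the product obtained by a substitution $\nu=\lambda(h)$.

Suppose that the two products agree mod $h^k$. Their difference at order $k$ is an invariant Hochschild cocycle. Let $\beta$ be the bivector field given by its antisymmetric part. If $k=1$, then $\beta=0$. If $k\ge2$, the Jacobi identity at order $k+1$ gives $[\pi_\lambda,\beta]=0$, so $\beta$ corresponds under $\omega_\lambda$ to a closed invariant 2-form. By Whitehead's lemma every such form is $\omega_\zeta$ with $\zeta\in\z$. Adding $h^{k-1}\zeta$ to $\lambda(h)$ leaves the product unchanged mod $h^k$, and changes the commutator at order $k$ by the derivative of $\pi_\nu$ along $\zeta$. This derivative corresponds to $\pm\omega_\zeta$. So we can arrange that $\beta=0$.

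The cocycle is now the coboundary of an equivariant map, and an equivariant equivalence $1+h^kT$ removes it. The process converges $h$-adically.
\end{proof}

We write $\Phi_\mu(h)$ for the square matrix of $\Phi$ in the basis $\{e_i\}$ of $\A_\mu$ and a basis of $R_\mu$. We also write $J\in\Hom_G(\g,R)[[h]]$ for the composition of $\Phi$ with $\g\to\A$.

\begin{lemma}
If $\star$ is convergent, then $J$ and $\lambda(h)$ are convergent series. If $\star$ is polynomial, then $J$ is rational in $h$.
\end{lemma}

\begin{proof}
The map $J$ satisfies
$$J(X)\star f-f\star J(X)=h\,X\!\cdot\! f,\qquad X\in\g,\quad f\in R.$$
This is a linear system in finitely many unknowns. It has only one solution in $\Hom_G(\g,R)((h))$, because the leading coefficient of the difference of two solutions is an equivariant map from $\g$ to the Poisson center $\C$. So the solution is defined over any field containing the coefficients of the system. These are convergent series in the first case and polynomials in the second.

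Let $p$ be a homogeneous $W$-invariant polynomial on $\mathfrak t^*$. By Harish-Chandra's theorem there is a central element of $U_h$ whose image in $\A$ is $p(\nu+h\rho)$. Applying $\Phi$, we express $p(\lambda(h)+h\rho)$ as a $\star$-polynomial in the $J(X)$, so it converges. The coordinates of $\lambda(h)$ are then integral over the ring of convergent series, and a formal series with this property converges.
\end{proof}

\begin{theorem}
Let $\star$ be a convergent invariant star product on $C_\lambda$. There is $\delta>0$, independent of $\mu$, such that $\lambda(h)$ and all the $\Phi_\mu(h)$ are holomorphic on $|h|<\delta$, and all the $\Phi_\mu(h)$ are invertible there. In particular, for $0<|h_0|<\delta$ the specialization of $\star$ at $h_0$ is isomorphic to the algebra of twisted differential operators $A_{\lambda(h_0)/h_0}$.
\end{theorem}

\begin{proof}
The cokernel of $U_h\otimes\C[\z]\to\A$ is generated, as a module, by finitely many of its isotypic components. Each is finite over $\C[\z][h]$, and has zero fiber at $(\lambda,0)$ because $C_\lambda$ is closed in $\g^*$. So the whole cokernel vanishes on a neighborhood of $(\lambda,0)$. We choose $\delta$ so that, for $|h|<\delta$, the point $(\lambda(h),h)$ is defined and lies in this neighborhood, and $\star$ and $J$ converge.

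Let $|h_0|<\delta$. We can find $r_\mu$ elements of $U_h$ of type $\mu$ which give a basis of the fiber of $\A_\mu$ at $(\lambda(h_0),h_0)$. Their coordinates in $\{e_i\}$ form a holomorphic matrix $E(h)$, invertible at $h_0$. Their images under $\Phi$ are $\star$-polynomials in the $J(X)$, so $\Phi_\mu E$ is holomorphic on the disc. Hence $\Phi_\mu$ is meromorphic on the disc and regular at $h_0$. As $h_0$ is arbitrary, $\Phi_\mu$ is holomorphic. By analytic continuation $\Phi(h_0)$ is a homomorphism of algebras.

Suppose that its kernel $I\subset A_{\lambda(h_0)/h_0}$ is not zero for some $h_0\ne0$. This algebra is a quotient of $U$ with an infinitesimal character, so it has finite length as a bimodule ([Ja], Kapitel 6). The powers of $I$ therefore stabilize, and their intersection is not zero because the algebra is a domain. Take $a\ne0$ in the intersection, lying in one isotypic component, of type $\mu$.

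For every $m$ we write $a$ as a sum of products of $m$ elements of $I$, and we extend each factor to a holomorphic section near $h_0$. The image of each factor under $\Phi$ vanishes at $h_0$. Projecting the sum onto type $\mu$, we get a holomorphic section $\tilde a$ with
$$\tilde a(h_0)=a\ne0,\qquad \Phi_\mu(h)\,\tilde a(h)=O\bigl((h-h_0)^m\bigr).$$
So $\det\Phi_\mu$ vanishes at $h_0$ to every order. This is impossible, since $\Phi_\mu(0)$ is invertible.
\end{proof}

\section{The Obstruction to Differentiability.}

Let $\star$ be an invariant star product on $C_\lambda$. There is a unique series $\Theta=1+h\Theta_1+\cdots$ of equivariant endomorphisms of $R$ such that
$$\int f\star g=\int(\Theta f)\,g,\qquad f,g\in R.$$
We put
$$\log\Theta=\sum_{k\ge1}h^k\Psi_k,\qquad \theta_\mu(h)=\det(\Theta|_{R_\mu}),\qquad \psi_k(\mu)=\Tr(\Psi_k|_{R_\mu}).$$
Then $\theta_\mu(0)=1$ and $\log\theta_\mu=\sum_k\psi_k(\mu)h^k$.

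\begin{lemma}
If $\star$ is differential, the $\Psi_k$ are differential operators.
\end{lemma}

\begin{proof}
Each $B_k(f,g)$ is a finite sum of terms $(Df)(D'g)$, where $D$ and $D'$ are products of functions and of vector fields coming from $\g$. These vector fields preserve $\int$. Integrating by parts we see that $\Theta_k$ is a differential operator. Finally, $\Psi_k$ is a polynomial in $\Theta_1,\dots,\Theta_k$.
\end{proof}

A polynomial product need not satisfy (3.1) a priori. The next lemma replaces that estimate.

\begin{lemma}
If $\star$ is polynomial, then $\theta_\mu$ is a polynomial of degree at most $C|\mu|\,r_\mu$.
\end{lemma}

\begin{proof}
By Lemma 3.3 there is $q\in\C[h]$ with $q(0)=1$ such that $qJ$ is polynomial. The map $X\mapsto J(X)/h$ extends to an equivariant homomorphism $\varphi:U\to(R\otimes\C(h),\star)$.

Choose homogeneous polynomials $p_i$ on $\g^*$, of type $\mu$ and of degrees $s_i\le C|\mu|$, which restrict to a basis of $R_\mu$. Let Sym be the symmetrizer map. The elements
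$$f_i=(hq)^{s_i}\varphi({\rm Sym}\,p_i)\in R_\mu[h]$$
reduce to this basis mod $h$. We define $g_j\in R_{\mu^*}[h]$ in the same way, with degrees $s_j'$. Then
$$\int f_i\star g_j=(hq)^{s_i+s'_j}\varphi(z_{ij}),$$
where $z_{ij}$ is a central element of $U$ of degree at most $s_i+s'_j$. It is a polynomial of at most this degree in a fixed finite set of Casimir elements, and $\varphi$ sends these to fixed rational functions of $h$. Counting the order of the pole at infinity, we find that $\int f_i\star g_j$ has degree at most $C|\mu|$. So $\det(\int f_i\star g_j)$ has degree at most $C|\mu|r_\mu$. It is nonzero at $h=0$ and divisible by $\theta_\mu$.
\end{proof}

\begin{proposition}
Suppose that $\star$ is polynomial, or convergent of finite order. Then there is an even integer $k$ such that, for $|\mu|$ large,
$$c\,|\mu|^{k+1}r_\mu\le-\re\psi_k(\mu)\le C\,|\mu|^{k+1}r_\mu .$$
\end{proposition}

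\begin{proof}
Take $\delta$ as in Theorem 3.4, and small enough for (3.1) in the second case. Choose $\sigma<\delta/2$ so that, for every $\ell\in\LL$, the function $\ell(\lambda(h))$ has no zeros and $h/\ell(\lambda(h))$ is injective on a neighborhood of $|h|\le\sigma$. Let $h_1,h_2,\dots$ be the zeros of $\theta_\mu$ in $|h|\le\sigma$, with multiplicity. Below, the implied constants may depend on $k$.

We claim that
\begin{equation}
\psi_k(\mu)=-\frac1k\sum_ih_i^{-k}+O\bigl(|\mu|^Nr_\mu\bigr), \tag{4.1}
\end{equation}
with $N$ independent of $k$. In the polynomial case each of the remaining zeros contributes at most $\sigma^{-k}$, so (4.1) holds with $N=1$ by Lemma 4.2. In the other case we use a classical argument of Landau. By (3.1) we have $|\theta_\mu|\le e^B$ on $|h|\le2\sigma$, where $B=C|\mu|^Nr_\mu$. The function
$$u(h)=\theta_\mu(h)\Big/\prod_i(1-h/h_i)$$
satisfies the same bound on $|h|=2\sigma$, and hence inside. It has no zeros in $|h|\le\sigma$, and $u(0)=1$. By Carath\'eodory's inequality the $k$-th Taylor coefficient of $\log u$ is at most $2B\sigma^{-k}$ in modulus. This proves (4.1).

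Now we identify the $h_i$. Since $\tau(ab)=\int\Phi(a)\star\Phi(b)$, we have
$$D_\mu(\lambda(h),h)={\rm const}\cdot\theta_\mu(h)\,\det\Phi_\mu(h)\,\det\Phi_{\mu^*}(h).$$
By Theorem 3.4 and Lemma 2.4, the $h_i$ are the zeros in $|h|\le\sigma$ of the factors $\ell_j(\lambda(h))-a_jh$. By the choice of $\sigma$, a factor has at most one such zero, which is simple, and it has one as soon as $|a_j|$ exceeds a constant. At this zero $h^{-1}=a_j/\ell_j(\lambda)+O(1)$. Using $|a_j|\le C|\mu|$ and (2.1), we obtain for $k\ge N$
\begin{equation}
\psi_k(\mu)=-\frac1k\sum_{j=1}^{d_\mu}a_j^k\,\ell_j(\lambda)^{-k}+O\bigl(|\mu|^kr_\mu\bigr). \tag{4.2}
\end{equation}

By Dirichlet's theorem on simultaneous approximation there is an even $k\ge N$ such that $\re\ell(\lambda)^{-k}>0$ for all $\ell\in\LL$. The $a_j$ are real, so every term of the sum in (4.2) then has nonnegative real part. The real part of the sum is at least $c|\mu|^{k+1}r_\mu$ by Lemma 2.5, and at most $C|\mu|^{k+1}r_\mu$ by Lemma 2.4 and (2.1).
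\end{proof}

We can now prove the main result.

\begin{theorem}
Let $C_\lambda$ be a nonzero semisimple coadjoint orbit of a complex semisimple group $G$. A $G$-invariant differential star product on $C_\lambda$ is neither polynomial nor convergent of finite order.
\end{theorem}

\begin{proof}
Suppose the contrary, and take $k$ as in Proposition 4.3. The Casimir operator of $K$ is the Laplacian $\Delta$ of an invariant metric on $K/(K\cap L)$. It acts on $R_\mu$ by $c_\mu=\langle\mu,\mu+2\rho\rangle$, which is comparable to $|\mu|^2$. We have
$$\Tr\bigl(\Psi_ke^{-t\Delta}\bigr)=\sum_\mu\psi_k(\mu)e^{-tc_\mu}.$$
By Weyl's law, $\sum_{c_\mu\le x}r_\mu$ is asymptotic to a positive multiple of $x^n$. So Proposition 4.3 gives, for small $t>0$,
\begin{equation}
c\,t^{-n-\frac{k+1}2}\le-\re\Tr\bigl(\Psi_ke^{-t\Delta}\bigr)\le C\,t^{-n-\frac{k+1}2}. \tag{4.3}
\end{equation}

On the other hand, $\Psi_k$ is a differential operator by Lemma 4.1. For any differential operator $Q$ on a closed Riemannian manifold of dimension $2n$ there is an asymptotic expansion
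$$\Tr\bigl(Qe^{-t\Delta}\bigr)\sim\sum_{j\ge j_0}b_j\,t^{\,j-n},\qquad j\in\Z .$$
See [Gi], Chapter 1. It is obtained by applying $Q$ to the expansion $t^{-n}e^{-d(x,y)^2/4t}\sum_jt^ju_j(x,y)$ of the heat kernel and restricting to the diagonal. Only integer powers of $t$ appear. This contradicts (4.3), because $k+1$ is odd.
\end{proof}

The theorem applies to the real semisimple orbits of any real form of $G$, since an invariant bidifferential operator on such an orbit is the restriction of an invariant one on $C_\lambda$.

Definition 3.1 makes sense for the finite vectors in the functions on any homogeneous space of a compact connected group. In this setting we have a complete answer.

\begin{corollary}
Let a compact connected Lie group act transitively on a symplectic manifold $X$, preserving the symplectic form. Then $X$ has an invariant differential star product which is convergent of finite order if and only if $X$ is a torus.
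\end{corollary}

\begin{proof}
We may assume that the group is $Z\times K$, with $Z$ a torus and $K$ semisimple. By Whitehead's lemmas the symplectic form lifts to the sum of a constant form on $Z$ and the coboundary of a linear form $\lambda$ on the Lie algebra of $K$. The isotropy group fixes $\lambda$ and contains the connected group $K_\lambda$. So $X$ is the symplectic product of a quotient of $Z$ and of $K/K_\lambda$.

If $\lambda\ne0$, then $X$ is not a torus. In this case an invariant product restricts to the $Z$-invariant functions, and Theorem 4.4 applies. If $\lambda=0$ we take the Moyal product on the torus. It converges for all $h$ and satisfies $\int f\star g=\int fg$.
\end{proof}

For the orbits of compact groups, invariance can be replaced by a condition on degrees. Let $F_d\subset R$ be the space of restrictions of polynomials of degree at most $d$, with $F_d=0$ for $d<0$. For the rest of this section we assume that $\lambda$ is real on the Lie algebra of $K$. Then each $F_d$ is stable under complex conjugation on the orbit of $K$.

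\begin{lemma}
A differential operator $D$ on $C_\lambda$ with $DF_d\subset F_{d-1}$ for all $d$ is zero.
\end{lemma}

\begin{proof}
The map $C_\lambda\to Y$ is an affine bundle modelled on $T^*Y$. Let $F'_d$ be the space of functions of degree at most $d$ on its fibers. By Proposition 2.2 the associated graded algebra is $\C[T^*Y]$, which is finite over $\C[\g^*]$. So $F_d\subset F'_d\subset F_{d+b}$ for some $b$ and all $d$. Put $Q=D^{2b+1}$. Then $QF'_d\subset F'_{d-b-1}$.

Over the open cell of $Y$ the orbit is $\C^n\times\C^n$, with coordinates $x$ on the base and affine coordinates $y$ on the fibers. The invariant volume form is a constant multiple of $dx\,dy$. Decompose $Q$ into components homogeneous under the scaling of $y$. If the top component had degree greater than $-b-1$, it would annihilate $\C[T^*Y]$. This algebra contains $2n$ algebraically independent functions, so the component would be zero. Thus all the components have degree at most $-b-1$, and the same holds for the transpose $Q^t$. It follows that
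$$Q^tF_d\subset F'_{d-b-1}\subset F_{d-1}.$$

Conjugating, we see that the $L^2$ adjoint $Q^*$ also maps $F_d$ into $F_{d-1}$. So $Q^*Q$ is self-adjoint and nilpotent on each $F_d$, and $Q=0$. The differential operators on $C_\lambda$ form a domain, hence $D=0$.
\end{proof}

\begin{corollary}
On a nonzero coadjoint orbit of a compact semisimple group, no star product with $B_k(F_d,F_e)\subset F_{d+e-k}$ for all $d,e,k$ is differential.
\end{corollary}

\begin{proof}
Such a product is polynomial. Suppose that it is differential. For $X\in\g$ and $k\ge2$ the operators $B_k(X,\cdot)$ and $B_k(\cdot,X)$ vanish, by Lemma 4.6. So $X\star f-f\star X=h\{X,f\}$. Then $\g$ acts by derivations of $\star$, and the product is invariant. This contradicts Theorem 4.4.
\end{proof}

\section{Differential Star Products with a Smaller Symmetry.}

The determinants of Section 4 exist because the isotypic components of $R$ are finite dimensional. We now show that no obstruction remains when they are not.

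In this section $M$ is any smooth irreducible affine Poisson variety, $R=\C[M]$, and $H$ is a reductive group, possibly trivial, acting on $M$ by Poisson automorphisms. Invariance and equivariance refer to $H$. The first lemma is standard.

\begin{lemma}
Every invariant star product on $M$ is equivariantly equivalent to a differential one.
\end{lemma}

\begin{proof}
Suppose that $B_1,\dots,B_{k-1}$ are bidifferential. By associativity the Hochschild coboundary of $B_k$ is tridifferential. By the facts recalled after Definition 2.1, it is also the coboundary of a bidifferential operator, and so $B_k$ is the sum of a bidifferential operator and the coboundary of some $T\in\End(R)$. We average $T$ and subtract multiplication by $T(1)$. Then one of the equivalences $1\pm h^kT$ makes $B_k$ bidifferential, and we continue by induction.
\end{proof}

The equivalence given by Lemma 5.1 destroys convergence in general. We will correct it by a series of differential operators, with the help of two more lemmas.

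\begin{lemma}
Let $E\subset R$ be a finite dimensional submodule and $T\in\End_H(R)$. There is an invariant differential operator which agrees with $T$ on $E$.
\end{lemma}

\begin{proof}
Since $M$ is smooth and irreducible, $R$ is a simple module over the algebra of differential operators, and its endomorphisms are the scalars. By Jacobson's density theorem some differential operator agrees with $T$ on $E$. We take its average.
\end{proof}

\begin{lemma}
Assume that $R^H\ne\C$. Let $Q\in\End_H(R)$ vanish on a finite dimensional submodule $E$. Then $Q$ is a finite sum of elements $Q_i\in\End_H(R)$ with $Q_i^2=0$ and $Q_iE=0$.
\end{lemma}

\begin{proof}
The argument is a variant of the one used for operators on Hilbert space in [PT]. The multiplicity spaces of $R$ are torsion free $R^H$-modules. So every multiplicity is zero or countably infinite.

Write $R=E\oplus E'$ as $H$-modules. The component $E'\to E$ of $Q$ has square zero, so we need only consider endomorphisms of $E'$. We can write $E'=N\oplus N$ with $N\cong N_0\otimes\C[t]$, and regard them as $2\times2$ matrices over $\End_H(N)$. The strictly triangular matrices have square zero, and so does
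$$\begin{pmatrix}xy&x\\-yxy&-yx\end{pmatrix}$$
for all $x,y$. So the span of the matrices of square zero contains $\diag(xy,-yx)$. It therefore contains $\diag(x,-x)$ and $\diag(xy-yx,0)$.

It remains to see that every $a\in\End_H(N)$ is a commutator. Let $y$ be multiplication by $t$, and define $x$ by $xN_0=0$ and $x(tv)=t\,x(v)+a(v)$. Then $xy-yx=a$.
\end{proof}

Let $\Gamma$ be the group of equivariant $\C[h]$-linear automorphisms of $R[h]$ which are the identity mod $h$ and fix 1. Its elements carry polynomial star products to polynomial star products, and they can be specialized at every value of $h$.

\begin{theorem}
Assume that $R^H\ne\C$, and let $\star$ be an invariant polynomial star product on $M$. There is $S\in\Gamma$ such that the invariant polynomial star product
$$f\star'g=S\bigl(S^{-1}f\star S^{-1}g\bigr)$$
is differential. One can require $S$ to be the identity on any given finite dimensional subspace of $R$.
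\end{theorem}

\begin{proof}
Let $T$ be an equivariant equivalence from $\star$ to a differential product. Let $E_1\subset E_2\subset\cdots$ be finite dimensional submodules with union $R$, such that $E_1$ contains 1 and the given subspace. Starting from $S_0=1$, we construct $S_m\in\Gamma$ with the following properties.

\smallskip
\noindent a. The coefficients of $h,\dots,h^m$ in $S_mT^{-1}$ are differential operators.

\noindent b. $S_m\equiv S_{m-1}$ mod $h^m$.

\noindent c. $S_m=S_{m-1}$ and $S_m^{-1}=S_{m-1}^{-1}$ on $E_m$.
\smallskip

Given $S_{m-1}$, let $Z$ be the coefficient of $h^m$ in $S_{m-1}T^{-1}$. Choose a finite dimensional submodule $E\supset E_m$ with $S_{m-1}E_m\subset E[h]$. By Lemma 5.2 there is an invariant differential operator $D$ such that $D-Z$ vanishes on $E$. Write $D-Z=Q_1+\dots+Q_s$ as in Lemma 5.3, and put
$$S_m=(1+h^mQ_1)\cdots(1+h^mQ_s)\,S_{m-1}.$$
Each factor $1+h^mQ_i$ lies in $\Gamma$, with inverse $1-h^mQ_i$, and is the identity on $E[h]$. This gives b and c. The coefficient of $h^m$ in $S_mT^{-1}$ is $Z+\sum_iQ_i=D$, which gives a.

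By c, the sequences $S_mf$ and $S_m^{-1}f$ are eventually constant for every $f\in R[h]$. Their limits define $S\in\Gamma$ and its inverse. By a and b, $ST^{-1}$ is a series of differential operators. It carries a differential product to $\star'$, so $\star'$ is differential.
\end{proof}

Going back to orbits, we can put the two results together.

\begin{theorem}
Let $C_\lambda$ be a nonzero semisimple coadjoint orbit of a complex semisimple group $G$, and let $H\subset G$ be a reductive subgroup. There is an $H$-invariant star product on $C_\lambda$ which is both differential and polynomial if and only if $H$ is not transitive on $C_\lambda$.
\end{theorem}

\begin{proof}
Suppose that $H$ is not transitive. By a theorem of Luna [Lu], the generic orbits of a reductive subgroup on $G/L$ are closed. So there is more than one closed orbit, and $R^H\ne\C$. The restriction of $\A$ to $\nu=\lambda$ is free over $\C[h]$ on each isotypic component. An equivariant choice of basis turns it into a $G$-invariant polynomial star product, and Theorem 5.4 applies.

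Suppose that $H$ is transitive. Then so is its identity component. The derived group $H'$ of this component is also transitive, since otherwise $C_\lambda$ would map onto a nontrivial torus, while the invertible functions on $G/L$ are constant. The moment map of $H'$ is then a covering of a coadjoint orbit of $H'$. Since $C_\lambda$ is affine, the stabilizers are reductive, by Matsushima's criterion. So this coadjoint orbit is semisimple. Its stabilizers are connected, and the covering is an isomorphism. We conclude by applying Theorem 4.4 to $H'$.
\end{proof}

\begin{remarks}
\ \\
1. For a regular orbit, Theorem 5.4 can be applied to any of the algebras $U_h/I_h$ of [FL]. It gives a differential star product whose specializations are exactly those of $U_h/I_h$. Being differential, it extends to the smooth functions on every real orbit in $C_\lambda$, including those which are not algebraic varieties.

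\noindent 2. Some bound on the growth is needed in Theorem 4.4. In the proof of Theorem 5.4 take $M=C_\lambda$ and $H=G$, let $E$ be a sum of isotypic components, and replace the product of the $1+h^mQ_i$ by $\exp\bigl(h^m(D-Z)\bigr)$. The resulting $S$ is entire and invertible on each $R_\mu$. So $\star'$ is invariant, differential and convergent. By Theorem 4.4 it violates (3.1) for every $N$ and every $\epsilon$.
\end{remarks}

\section{The Case of $S^2$.}

Let $G=SL_2(\C)$ and $K={\rm SU}(2)$. We identify a weight with its value on the coroot, and write $a$ for $\lambda$. Then $R=\bigoplus_{l\ge0}R_l$, where $R_l$ is the space of spherical harmonics of degree $l$. We normalize $\Delta$ so that it acts on $R_l$ by $l(l+1)$. The invariant differential operators are the polynomials in $\Delta$.

The algebra $A_\nu$ is the quotient of $U$ in which the Casimir element is fixed, as in [FL]. It has a representation of dimension $j$ when $(\nu+1)^2=j^2$, and this representation kills the components with $l\ge j$. The determinant $D_l$ has degree $2l(2l+1)$, so these zeros account for all of it:
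$$D_l(\nu,h)={\rm const}\cdot\prod_{j=1}^l\bigl((\nu+h)^2-j^2h^2\bigr)^{2l+1}.$$

Take $\lambda(h)=a-h$. For the corresponding invariant polynomial product, $\Theta$ acts on $R_l$ by
$$\prod_{j=1}^l\Bigl(1-\frac{jh}a\Bigr)\Bigl(1+\frac{jh}a\Bigr).$$
Since $\sum_{j\le l}j^2=l(l+1)(2l+1)/6$, we find
$$\Psi_2=-\frac1{6a^2}\,\Delta\sqrt{1+4\Delta}.$$
This is a pseudodifferential operator of order 3 which is not differential. It is the operator detected by Proposition 4.3.

Berezin's product comes from the same algebra through the map that takes an operator to its covariant symbol. This map multiplies $R_l$ by $\prod_{j\le l}(1-jh/a)$, so now $\Theta$ acts on $R_l$ by
$$\prod_{j=1}^l\frac{1+jh/a}{1-jh/a}.$$
The logarithm involves only the sums $\sum_{j\le l}j^k$ with $k$ odd, and these are polynomials in $l(l+1)$. So all the $\Psi_k$ are differential operators. This has been achieved by turning half of the zeros into poles. The poles lie at $h=a/j$, where the algebra has the finite dimensional representations of geometric quantization, and they accumulate at $h=0$.

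\end{document}
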